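# Line shape of the nodal peak in the ultrasonic attenuation of $d$-wave superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longitudinal ultrasonic attenuation of a clean two-dimensional $d$-wave superconductor is calculated through the nodal direction. For the nearest-neighbor tight-binding model we obtain an exact expression at arbitrary angle, doping, gap and temperature. The ratio $\alpha_s/\alpha_n$ diverges logarithmically at the nodal direction for every $0<T<T_c$. For a general convex Fermi surface the peak has a universal shape, which contains the known activated and linear-in-$T$ laws as limits. A finite sound velocity splits the singularity but leaves the area under the peak unchanged. We also calculate the rounding of the peak by impurities, including in-scattering.

PACS numbers: 74.25.Ld, 74.20.Rp, 74.72.-h

The directional dependence of sound absorption offers a way of locating the nodes of an energy gap in the bulk of a crystal. Kostur, Bhattacharjee and Ferrell [1], and Wolenski and Swihart [2], applied Pokrovskii's theory [3] to a layered $d$-wave superconductor and obtained

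$$
\alpha_s/\alpha_n=2f(\Delta(\theta)).\tag{1}
$$

Here $f$ is the Fermi function, and $\Delta(\theta)$ is the magnitude of the gap where the Fermi velocity is perpendicular to the sound wave vector $\mathbf q$. Equation (1) gives a spike of unit height in the nodal direction.

Vekhter, Nicol and Carbotte [4], following Coppersmith and Klemm [5], stressed that the resonance involves the quasiparticle velocity and not the Fermi velocity. They found a law linear in $T$ for $T\ll\Delta_0^2/E_F$. For a circular Fermi surface they reduced the attenuation to a single integral and showed numerically that, close to the nodal direction, it can exceed its value at $T_c$. Their calculation leaves out the nodal direction itself, the sound velocity, and collisions. In this note we solve the lattice model of Ref. [1] exactly, and then determine the shape of the peak for a general band with all three included.

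We adopt the physical assumptions of Refs. [1,4] and set $\hbar=k_B=1$. The quasiparticles are those of mean-field theory, and a unit strain shifts the band energy $\xi_{\mathbf k}$ by $g_{\mathbf k}$. We take $qv_F\ll T$, so that pair creation is negligible [6]. It is convenient to write

$$
\xi=E\cos\psi,\qquad \Delta=E\sin\psi,\qquad
\mathbf V=\nabla E=\cos\psi\,\nabla\xi+\sin\psi\,\nabla\Delta .
$$

The strain shifts $E$ by $g\cos\psi$. Without collisions, the golden rule then gives $\alpha_s/\alpha_n=A/A_n$, where

$$
A=\int d^2k\,g^2\cos^2\!\psi\,[-f'(E)]\,\delta(\hat{\mathbf q}\cdot\mathbf V-s),\qquad
A_n=\int d^2k\,g^2\,\delta(\xi)\,\delta(\hat{\mathbf q}\cdot\nabla\xi),\tag{2}
$$

and $s=\omega/q$ is the sound velocity. Throughout, $\alpha_n$ means this collisionless Fermi-surface value, as in Ref. [1]. The temperature will enter through the even function

$$
K(E)=-|E|f'(E)=\frac{|E|}{4T}\,\mathrm{sech}^2\frac{E}{2T},\qquad \int_0^\infty K\,dE=T\ln2 .\tag{3}
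$$

We begin with the model of Ref. [1], with $s=0$, constant $g$ (set to 1), and

$$
\xi=-2t(X+Y)-\mu,\qquad \Delta=\tfrac12\Delta_0(X-Y),\qquad X=\cos k_x,\quad Y=\cos k_y .
$$

Let $\gamma=\Delta_0/4t$ and $\nu=-\mu/4t$, with $0<\nu<1$. The other sign of $\mu$ follows by particle-hole symmetry. The model is solvable because $X$ and $Y$ are linear in $x=E/\Delta_0$ at fixed $\psi$:

$$
X=\nu+px,\quad Y=\nu-rx,\qquad p=\sin\psi-\gamma\cos\psi,\quad r=\sin\psi+\gamma\cos\psi .
$$

The velocity is

$$
\mathbf V=2t\big((\cos\psi-\gamma\sin\psi)\sin k_x,\;(\cos\psi+\gamma\sin\psi)\sin k_y\big).
$$

Take $\hat{\mathbf q}=(\sin\theta,\cos\theta)$ with $0<\theta<\pi/2$ and $\theta\ne\pi/4$, and define

$$
a=\sin\theta\,|\cos\psi-\gamma\sin\psi|,\qquad b=\cos\theta\,|\cos\psi+\gamma\sin\psi| .
$$

Each pair $(X,Y)$ corresponds to four points of the Brillouin zone. At two of them the two terms of $\hat{\mathbf q}\cdot\mathbf V$ have opposite signs and can cancel. The resonance condition is therefore a quadratic equation in $x$:

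$$
\begin{aligned}
P(x)&=a^2(1-X^2)-b^2(1-Y^2)\\
&=(a^2-b^2)(1-\nu^2)-2\nu(a^2p+b^2r)\,x-(a^2p^2-b^2r^2)\,x^2=0 .
\end{aligned}\tag{4}
$$

At its roots $|P'|=2\sqrt D$, where

$$
D=\nu^2(a^2p+b^2r)^2+(1-\nu^2)(a^2-b^2)(a^2p^2-b^2r^2).
$$

We now substitute

$$
d^2k=\frac{2\gamma\,x\,dx\,d\psi}{\sqrt{(1-X^2)(1-Y^2)}},\qquad
\delta(\hat{\mathbf q}\cdot\mathbf V)=\frac bt\sqrt{1-Y^2}\,\delta(P)
$$

in Eq. (2), and trade the shift $\psi\to\psi+\pi$ for $x\to-x$. The same steps on the Fermi surface, where $X=\nu+d$ and $Y=\nu-d$, give

$$
A_n=\frac{\cos\theta}{2t^2\sqrt{[1-(\nu+d)^2]D_0}},\qquad
D_0=\nu^2+(1-\nu^2)\cos^22\theta,\qquad
d=-\frac{(1-\nu^2)\cos2\theta}{\nu+\sqrt{D_0}} .
$$

The exact attenuation is thus

$$
\frac{\alpha_s}{\alpha_n}=\frac{\sqrt{[1-(\nu+d)^2]D_0}}{\cos\theta}
\int_{-\pi/2}^{\pi/2}d\psi\sum_j\frac{b\,\cos^2\!\psi\;K(\Delta_0x_j)}{\sqrt{[1-(\nu+px_j)^2]\,D}} .\tag{5}
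$$

The sum runs over the real roots of Eq. (4), of either sign, that satisfy $|\nu+px_j|<1$.

If $\gamma$ is set to zero in the integrand, the only admissible root is $x=d/\sin\psi$, and $D=D_0\cos^4\!\psi\sin^2\!\psi$. With $u=\sin\psi$, Eq. (5) then becomes

$$
\int_{-1}^1\frac{du}{|u|}\,K(\Delta_0d/u)=2f(\Delta_0|d|),\tag{6}
$$

which is Eq. (1). For $\nu\ll1$, $|d|$ reduces to the scaling function $F(\chi)=\chi/(1+\sqrt{1+\chi^2})$ of Ref. [1], with $\chi=|\cos2\theta|/\nu$.

No value of $\gamma$, however small, can be neglected at the top of the spike. To see this, put $k_\pm=(k_x\pm k_y)/2$ and $c=\cos k_-$, and choose the zone as $|k_+|\le\pi/2$, $|k_-|\le\pi$. At $\theta=\pi/4$ the resonance condition factorizes:

$$
\hat{\mathbf q}\cdot\mathbf V=\frac{16t^2}{\sqrt2\,E}\,\sin k_+\Big\{\nu c-\big[(1+\gamma^2)c^2-\gamma^2\big]\cos k_+\Big\}.\tag{7}
$$

The zeros of the two factors cross at four points, given by $k_+=0$ and $c=c_\pm$, where

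$$
c_\pm=\frac{\nu\pm\Lambda}{2(1+\gamma^2)},\qquad \Lambda=\sqrt{\nu^2+4\gamma^2(1+\gamma^2)} .
$$

Both roots lie in $(-1,1)$ and differ from $\nu$. At these points $\Delta=0$, $\cos^2\psi=1$, and $E=E_\pm=4t|c_\pm-\nu|$.

Each crossing is a nondegenerate saddle of $\hat{\mathbf q}\cdot\mathbf V$, whose mixed derivative has magnitude $16t^2\Lambda\sqrt{1-c_\pm^2}/(\sqrt2E_\pm)$. Since $\mathbf V\neq0$ there, the saddle value is linear in $\theta-\pi/4$. Its contribution follows from $d^2k=2\,dk_+dk_-$ and the elementary integral

$$
\iint dy\,dz\,\delta(yz-h)=2\ln(1/|h|)+O(1),
$$

taken over a fixed neighborhood of the origin.

The rest of the resonance curve gives a bounded contribution. For $\sin k_+\ne0$, the braces in Eq. (7) and their $k_+$ derivative could vanish together only if $(1+\gamma^2)c^2=\gamma^2$ and $c=0$, which is impossible. At a node, $\hat{\mathbf q}\cdot\mathbf V$ is smooth in $(E,\psi)$ and reduces at $E=0$ to a sinusoid with simple zeros. Dividing by $A_n=(2\sqrt2\,t^2\nu\sqrt{1-\nu^2})^{-1}$, we obtain, as $\theta\to\pi/4$,

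$$
\frac{\alpha_s}{\alpha_n}=\frac{2\nu\sqrt{1-\nu^2}}{\Lambda}\sum_\pm\frac{K(E_\pm)}{\sqrt{1-c_\pm^2}}\;\ln\frac1{|\theta-\pi/4|}+O(1).\tag{8}
$$

The coefficient is positive for all $0<T<T_c$. The height of the collisionless spike is thus neither unity nor proportional to $T$, but infinite.

For $\gamma\ll\nu$ we have $E_-\simeq|\mu|$, and that term is a remnant of the van Hove point of the band. The other term is due to pairing, with $E_+\simeq\Delta_0^2(1-\nu^2)/|\mu|$. This energy need not be small. For the value $\nu=0.065$ used in Ref. [1], the choice $\Delta_0=0.1t$ gives $E_+\approx0.34\Delta_0$.

The singularity is not peculiar to the lattice. Consider any smooth band with a closed convex Fermi surface of nonzero curvature. Let the gap be $\Delta_0$ times a fixed smooth even function, with four simple nodes related by symmetry. Choose a node at which $g\neq0$. There let $v_F=|\nabla\xi|$, let $v_\Delta$ be the tangential derivative of $\Delta$, and let $1/m$ be the second tangential derivative of $\xi$. We may take $m>0$, since Eq. (2) is unchanged by $\xi\to-\xi$. With $\phi$ the angle between $\mathbf q$ and the tangent at the node, define

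$$
E_*=mv_\Delta^2,\qquad \tau=\frac T{E_*},\qquad \eta=\frac{v_F\phi}{v_\Delta},\qquad \sigma=\frac s{v_\Delta}.
$$

The peak then has the universal shape

$$
\frac{\alpha_s}{\alpha_n}\simeq\Phi(\tau,\eta,\sigma)=\frac12\sum_\pm\int_{-1}^1\frac{du}{|u|}\,
K\!\left(\frac{E_*}{u}\left[\eta\pm\frac{u-\sigma}{\sqrt{1-u^2}}\right]\right).\tag{9}
$$

The precise statement is as follows. Let $\epsilon_1=\Delta_0/E_F$ and $\epsilon_2=T/\Delta_0$ tend to zero at fixed $\sigma\neq1$. Their ratio, and hence $\tau$, is unrestricted. Then $\int|\alpha_s/\alpha_n-\Phi|\,d\phi$, over a small fixed interval about $\phi=0$, becomes negligible compared with the area under the peak. As usual in a low-temperature expansion, we count only quasiparticles below a small fixed fraction of $\Delta_0$. The others carry a factor $\exp(-\mathrm{const}/\epsilon_2)$.

To derive Eq. (9), observe that a quasiparticle with $|\mathbf V|>s$ absorbs sound in just two directions, with weight $(V^2-s^2)^{-1/2}$ in each. The function $A$ is the distribution of these directions. We use $\xi$ and $\Delta$ as coordinates near the node, and for the moment keep $E/T$ bounded and $\cos\psi$ away from zero. Then $\mathbf k$ is a smooth function of $\xi/E_F=O(\epsilon_1\epsilon_2)$ and $\Delta/\Delta_0=O(\epsilon_2)$. Apart from second-order terms, its displacement from the node is tangential and equal to $\Delta/v_\Delta$. The tangential component of $\nabla\xi$ is therefore $\Delta/mv_\Delta$. To the same accuracy, for $\phi$ of first order,

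$$
\hat{\mathbf q}\cdot\mathbf V=v_\Delta U,\qquad U=\eta\cos\psi+\sin\psi\,(1+e\cos\psi),\qquad e=E/E_* .\tag{10}
$$

With $u=\sin\psi$, the resonance $U=\sigma$ occurs at

$$
\eta=-eu\mp\frac{u-\sigma}{\sqrt{1-u^2}},
$$

where the two signs belong to the two signs of $\cos\psi$. Since $d^2k\simeq E\,dE\,d\psi/v_Fv_\Delta$ and $|\mathbf V|\simeq v_F|\cos\psi|$, the weight is $g^2K\,dE\,du/v_F^2v_\Delta$. The opposite node gives the same with $\sigma\to-\sigma$. After the substitution $u\to-u$, this supplies the negative values of $e$. Dividing by $A_n=2g^2m/v_F$, we find

$$
\Phi=\frac12\sum_\pm\int_{-\infty}^{\infty}de\,K(E_*e)\int_{-1}^1du\;
\delta\!\left(\eta+eu\pm\frac{u-\sigma}{\sqrt{1-u^2}}\right),\tag{11}
$$

and the integration over $e$ gives Eq. (9).

It remains to control the error. It suffices to treat sequences on which $\epsilon_2/\epsilon_1$ has a limit, zero and infinity included. The exact and approximate resonant angles, divided by $\epsilon_1+\epsilon_2$, then converge to the same function of $E/T$ and $u$, together with their first derivatives. This function is a nonzero linear combination of $uE/T$ and $(u-\sigma)/\sqrt{1-u^2}$, so its gradient is nonzero almost everywhere. On each small patch where the gradient is nonzero, the angle can serve as a coordinate. The two normalized distributions therefore converge there, in the mean, to the same limit.

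What lies outside a finite set of such patches can be given arbitrarily small weight. For $|\cos\psi|\gg\epsilon_1$ this holds because the exact weight is at most a constant times the approximate one. In the remaining sectors, $|\cos\psi|\lesssim\epsilon_1$, the quantity $V^2-s^2$ is a uniformly convex function of $\psi$ with minimum close to $v_\Delta^2(1-\sigma^2)$. Hence $\int(V^2-s^2)^{-1/2}d\psi$ is bounded, and the factor $\cos^2\psi$ leaves a relative weight $O(\epsilon_1^2)$. The other two nodes absorb in the chosen interval only through such sectors. This establishes the statement made after Eq. (9).

Both earlier laws are limits of Eq. (9). For $\tau\to\infty$ at fixed $\eta/\tau\ne0$, the second term in the square bracket drops out, and Eq. (6) gives $\Phi\to2f(E_*|\eta|)$. This is Eq. (1), because $\Delta(\theta)=mv_Fv_\Delta|\phi|=E_*|\eta|$ near the node.

For $\tau\to0$ it is simplest to write $\Phi$ as the average over $\pm\sigma$ of

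$$
\int_0^\infty de\,K(E_*e)\oint d\psi\,\cos^2\!\psi\;\delta(U-\sigma),
$$

and to put $e=0$ in $U$. For $\eta\neq\pm\sigma$ and $\sigma^2<1+\eta^2$, the two roots in $\psi$ give

$$
\frac\Phi\tau\to2\ln2\;\frac{1+\eta^2+\sigma^2(\eta^2-1)}{(1+\eta^2)^2\sqrt{1+\eta^2-\sigma^2}} .\tag{12}
$$

At $\sigma=0$ this is the near-nodal form of the linear law of Ref. [4]. (The linearized nodal spectrum at finite frequency has been studied in Ref. [7].) If $\sigma^2>1+\eta^2$, the bound $|U|\le\sqrt{1+\eta^2}+e/2$ shows that $\Phi$ is instead activated, with an energy of at least $2E_*(\sigma-\sqrt{1+\eta^2})$. Sound that is faster than $v_\Delta$ thus produces a hole at the center of the peak at low temperature.

Although the shape changes completely between these limits, the area follows a single law. Integrating Eq. (11) over $\eta$ and using Eq. (3), we get $\int\Phi\,d\eta=4\tau\ln2$, or

$$
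\int\frac{\alpha_s}{\alpha_n}\,d\phi=\frac{4T\ln2}{mv_Fv_\Delta}=\frac{4T\ln2}{|d\Delta/d\theta|}.\tag{13}
$$

This is the area given by Eq. (1), but it holds for every $\tau$ and is independent of the sound velocity.

For $\eta\ne\pm\sigma$, the argument of $K$ in Eq. (9) grows as $1/u$ at small $u$, and $\Phi$ is finite and continuous. For $\eta$ near $\pm\sigma$, one of the two arguments is $E_*[(\eta\mp\sigma)/u\pm1+O(u)]$. The range $|\eta\mp\sigma|<|u|\ll1$ then yields

$$
\Phi=K(E_*)\,\ln\frac1{|\eta^2-\sigma^2|}+O(1).\tag{14}
$$

The sound velocity therefore splits the singularity into two, at $\phi=\pm s/v_F$. For $\sigma=0$, Eq. (14) agrees with the $E_+$ term of Eq. (8) at small $\gamma$. The coefficient $K(E_*)$ has its maximum, $0.224$, at $T=0.648E_*$.

The origin of Eq. (14) is the saddle of $U$ at $e=1$, $\psi=\pi$, where $U=-\eta$ and the Hessian determinant is $-1$. At this energy the inner side of the banana-shaped constant-energy contour becomes flat. Because the saddle is nondegenerate, it survives small corrections in $\epsilon_1$ and in $q$, by the implicit function theorem. Such corrections shift the singularity without rounding it. The effect is a quasiparticle analogue of the acoustic anomalies caused by parabolic points of a Fermi surface [8]. The same energy scale governs a crossover in the quasiparticle damping [9]. For a circular Fermi surface and $s=0$, the function $\Phi$ and its divergence can also be extracted from Eq. (5) of Ref. [4], where neither is noted.

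The excess over the normal state found numerically in Ref. [4] has a closed form at large $\tau$. For $\sigma=0$, Eqs. (6) and (9) give

$$
\Phi-2f(E_*|\eta|)=\int_0^1\frac{du}u\,\big[K(y+h)+K(y-h)-2K(y)\big],\qquad y=\frac{E_*\eta}u,\quad h=\frac{E_*}{\sqrt{1-u^2}} .
$$

Write $K=|E|/4T+R$. The first part contributes $(h-|y|)/2T$ to the bracket for $u>|\eta|/\sqrt{1+\eta^2}$, and nothing otherwise. The second part satisfies $|R''|\le \mathrm{const}\cdot|E|\,T^{-3}\exp(-|E|/2T)$ and contributes $O(\tau^{-2})$ to the integral. Since $2f(E_*|\eta|)=1-|\eta|/2\tau+O(\tau^{-3})$, we have at fixed $\eta\neq0$

$$
\Phi=1+\frac1{2\tau}\left[\operatorname{arsinh}\frac1{|\eta|}-\sqrt{1+\eta^2}\right]+O(\tau^{-2}).\tag{15}
$$

Thus $\alpha_s$ exceeds $\alpha_n$ in the window $|\phi|<0.663\,v_\Delta/v_F$. Its width is of first order in $\Delta_0/E_F$, rather than of second order as estimated in Ref. [4].

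In a real crystal the height of the peak is limited by collisions. We include isotropic impurity scattering, at a rate $\Gamma(E)\ll T$, through the quasiparticle Boltzmann equation [10]. The scattering probability is proportional to $1+\cos\psi\cos\psi'\mp\sin\psi\sin\psi'$, with the upper sign in the Born limit and the lower sign in the unitary limit [11]. Introduce $(\zeta_0,\zeta_1,\zeta_2)=(1,\cos\psi,\sin\psi)$ and $J=\mathrm{diag}(1,1,\mp1)$. The deviation from local equilibrium is proportional to $-f'w$, where

$$
[\Gamma+i(\mathbf q\cdot\mathbf V-\omega)]\,w=g\cos\psi+\Gamma\sum_j\zeta_jJ_{jj}\langle\zeta_jw\rangle .\tag{16}
$$

The average is over $\psi$ and the four nodes at fixed $E$. The dissipation is given by

$$
A=\frac q\pi\,\mathrm{Re}\int d^2k\,(-f')\,g\cos\psi\;w,
$$

which reduces to Eq. (2) as $\Gamma\to0$.

Now let $\epsilon_1\to0$ at fixed $\tau$, $\eta$, $\sigma$ and $B(e)=\Gamma/qv_\Delta$. At the two nodes whose Fermi velocity is not perpendicular to $\mathbf q$, the ratio $\mathbf q\cdot\mathbf V/\Gamma$ diverges for almost every $\psi$. These nodes act only as sinks. At the other two, $\mathbf q\cdot\mathbf V=\pm qv_\Delta U$. The limit may be taken under the $\psi$ integrals, because $|\Gamma+i(\mathbf q\cdot\mathbf V-\omega)|\ge\Gamma$. The three moments $M_j=(qv_\Delta/g)\langle\zeta_jw\rangle$ then obey $M_j=G_{j1}+B(GJM)_j$, with

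$$
G_{jk}(e)=\frac1{8\pi}\oint d\psi\sum_\pm\frac{\zeta_j\zeta_k}{B+i(\pm U-\sigma)} .
$$

The Schwarz inequality gives $\|BG\|\le\frac12$, so these equations have a unique solution. The line shape for any value of $\Gamma/qv_\Delta$ is

$$
\frac{\alpha_s}{\alpha_n}=4\,\mathrm{Re}\int_0^\infty de\,K(E_*e)\,\big[(1-BGJ)^{-1}G\big]_{11}.\tag{17}
$$

We evaluate two limits for Born scattering, where $\Gamma\propto E$ and $B=\beta e$. For a circular Fermi surface with normal-state mean free path $l_n$, the ratio of the densities of states gives $\Gamma=(v_F/l_n)\,2E/mv_Fv_\Delta$, so that $\beta=2/ql_n$.

For $\beta\ll1$ and $\eta=\pm\sigma$, the term $G_{11}$ in Eq. (17) replaces the resonance by a Lorentzian. This cuts off the saddle integral at $|U\mp\sigma|\sim\beta$. The in-scattering terms are at most $2B\|G\|^2$, and are negligible for the following reason. As a function of $\psi$, $U\mp\sigma$ is a trigonometric polynomial of degree two in which $\sin\psi$ has coefficient 1. Its zeros are at most fourfold, so $B\|G\|=O(B^{1/4})$. Also, every critical point of $U(e,\psi)$ has Hessian determinant $-1$. The distribution of $U$ therefore has at most logarithmic singularities, and $\int de\,K\|G\|=O(\ln^2\beta)$. In-scattering thus contributes only $O(\beta^{1/4}\ln^2\beta)$, and the height of each peak is

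$$
\frac{\alpha_s}{\alpha_n}=K(E_*)\,\ln\frac{qv_\Delta}{\Gamma(E_*)}+O(1).\tag{18}
$$

For $\sigma=0$ the two peaks coincide and the coefficient is doubled.

For $\beta\gg1$ at fixed $\eta/\beta$, only the term $\eta\cos\psi$ survives in $U\mp\sigma$. The matrix $G$ is then diagonal, with $G_{11}=1/[2B\rho(\rho+1)]$ and $\rho=\sqrt{1+\eta^2/B^2}$. Equation (17) becomes

$$
\frac{\alpha_s}{\alpha_n}\simeq4\int_0^\infty de\,\frac{K(E_*e)}{B\,(2\rho^2+2\rho-1)} .\tag{19}
$$

This is a single rounded peak of height $2/(3\beta)$, independent of temperature. Here in-scattering matters, for it raises the height by a factor $4/3$.

These results suggest two measurements. The area under the collisionless peak gives $mv_Fv_\Delta$ through Eq. (13), with no assumption about $T/E_*$. The temperature dependence of the logarithmic term gives $E_*=mv_\Delta^2$, and requires no normalization to the normal state. Together they determine $v_F/v_\Delta$. The logarithm requires $qv_\Delta\gg\Gamma(E_*)$, which for weak scatterers is the usual condition $ql_n\gg1$. We have not included interlayer dispersion or inelastic scattering, which can broaden the peak further. Where they are weak, the peak measures both the position of the node and the slope of the gap there.
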